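\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{con}{Conjecture}
\newtheorem*{thA}{Theorem \ref{th:center}}
\newtheorem*{thB}{Theorem \ref{th:class}}
\newtheorem*{thC}{Theorem \ref{th:coclass}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb{F}}
\journal{}

\begin{document}
\begin{frontmatter}
\title{Non-inner automorphisms of order $p$ fixing the center of a finite $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite nonabelian $p$-group $G$ has a non-inner automorphism of order $p$ fixing $Z(G)$ elementwise. This was conjectured by Abdollahi and Ghoraishi, and it strengthens K{\i}zmaz's recent solution of Berkovich's problem. We determine exactly when the automorphism can also be chosen to act trivially on $G/\Phi(G)$. For $p\ge5$ we show that every nonabelian $p$-group of coclass at most $(p-2)^2$ has a non-inner automorphism of order $p$ fixing $G^p\gamma_3(G)$ elementwise, and that this fails for a group of coclass less than $2p^2$.
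\end{abstract}
\end{frontmatter}

\section{Introduction}

Throughout, $p$ is a prime and all groups are finite. Gasch\"utz \cite{Ga} showed that a nonabelian $p$-group $G$ has a non-inner automorphism of $p$-power order. Schmid \cite{S76} showed that such an automorphism can be chosen to fix $Z(G)$ elementwise, and M\"uller \cite{Mu} showed that one can be chosen to act trivially on $G/\Phi(G)$ unless $G$ is extra-special. Berkovich \cite[Problem 4.13]{Ko} asked whether there is always a non-inner automorphism of order exactly $p$. Abdollahi and Ghoraishi \cite[Conjecture 2]{AG13} proposed the following stronger statement (see also \cite[Conjecture 1.1]{AGGRW}).

\begin{con}
Every finite nonabelian $p$-group has a non-inner automorphism of order $p$ that fixes the center elementwise.
\end{con}

Berkovich's question was answered for regular groups by Schmid \cite{S80} and Deaconescu and Silberberg \cite{DS}, for class $2$ by Liebeck \cite{Li} and Abdollahi \cite{A07}, for groups with $G/Z(G)$ powerful by Abdollahi \cite{A10}, and for class $3$ by Abdollahi, Ghoraishi and Wilkens \cite{AGW}. Ruscitti, Legarreta and Yadav \cite{RLY} treated coclass $3$ for $p\ne3$. For $p\ge5$, Komma \cite{Kom} found a non-inner automorphism of order $p$ fixing $G^p\gamma_3(G)$ elementwise in coclass $4$, and one fixing $G^p\gamma_4(G)$ elementwise in coclass $5$. Recently K{\i}zmaz \cite{Ki} answered the question for all $p$-groups; a proof has also been announced by Xu \cite{Xu}. K{\i}zmaz's automorphism $\alpha$ satisfies $[G,\alpha,\alpha,\alpha]=1$, and even $[G,\alpha,\alpha]=1$ if $p$ is odd or $Z(G)$ is not cyclic, but his main theorems do not control its action on $Z(G)$ or on $G/\Phi(G)$. The conjecture above was known for regular groups, for class $2$ and for $G/Z(G)$ powerful \cite{AG13}, and for coclass $2$ \cite{AGGRW}.

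This paper has two aims. The first is to prove the conjecture, while keeping K{\i}zmaz's commutator conditions.

\begin{thA}
Every finite nonabelian $p$-group $G$ has a non-inner automorphism $\alpha$ of order $p$ that fixes $Z(G)$ elementwise and satisfies $|[G,\alpha,\alpha]|\le2$. If $p$ is odd or $Z(G)$ is not cyclic, then $\alpha$ can be chosen with $[G,\alpha,\alpha]=1$.
\end{thA}

We deduce this from a classification, which says when the conclusions of Schmid and M\"uller hold for a single automorphism of order $p$. The $2$-generator group $T_k$, of order $2^{k+4}$ and class $3$, is defined in Section 3.

\begin{thB}
A finite nonabelian $p$-group $G$ has a non-inner automorphism of order $p$ acting trivially on both $Z(G)$ and $G/\Phi(G)$ if and only if neither of the following holds:
\begin{itemize}
\item[$(\mathrm I)$] $\Phi(G)$ is cyclic and central.
\item[$(\mathrm{II})$] $p=2$, and $G$ has a subgroup $T\cong T_k$, $k\ge2$, such that $G=TC_G(T)$ and $\Phi(G)=\Phi(T)$.
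\end{itemize}
\end{thB}

Corollary \ref{cr:muller} gives the corresponding version of M\"uller's theorem, with no condition on the center.

The second aim concerns the subgroup fixed in Komma's theorem, about which \cite{Ki} gives no information. Since $(p-2)^2\ge9$ for $p\ge5$, the next result contains both cases of that theorem.

\begin{thC}
Let $p\ge5$ and let $G$ be a finite nonabelian $p$-group of coclass at most $(p-2)^2$. Then $G$ has a non-inner automorphism of order $p$ fixing $G^p\gamma_3(G)$ elementwise.
\end{thC}

Theorem \ref{th:examples} shows that the conclusion fails for a group of coclass less than $2p^2$. So the bound has the right order of magnitude, although we do not determine its exact value. It also shows that $G^p\gamma_3(G)$ cannot be replaced by $\Phi(G)$ in any coclass $r\ge2$.

The framework of Sections 2 and 4 is that of K{\i}zmaz \cite{Ki}. The Schreier-type inequality and its equality case, the lifting of a transvection, the use of a normal subgroup of order $p^2$ in a quotient, and the correction of a lift by a derivation into a cyclic group of order $4$ all appear there. The bound $\dim H^1\le d(Z(G))$ also appears in \cite{Xu}. We work instead with an elementary abelian subgroup $E$ of $\Phi(G)$ and with derivations vanishing on $EZ(G)$. Then the extension need not split when $E$ is a free module, a nonabelian configuration has to be treated for every $p$, and genuine exceptions occur. We therefore prove everything we need from this framework.

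Section 2 contains the cohomological tools, and Section 3 deals with the exceptional groups. Section 4 is the main part of the argument. Theorems \ref{th:class} and \ref{th:center} are proved in Section 5, and the results on coclass in Section 6.

We write $[g,h]=g^{-1}g^h$, and $d(G)$ for the minimal number of generators of $G$. The symbols $Z_i(G)$, $\gamma_i(G)$, $\Phi(G)$ and $\Omega_1(G)$ have their usual meanings. Modules are finite right modules, and dimensions are taken over $\F_p$. An elementary abelian normal subgroup is written additively when we compute in it as a module.

\section{Derivations and modules for $p$-groups}

Let $A$ be an abelian normal subgroup of a group $G$. A derivation $\delta:G\to A$ satisfies $\delta(gh)=\delta(g)^h\delta(h)$, and it defines an endomorphism $\alpha_\delta:g\mapsto g\delta(g)$ of $G$. If $A$ is an elementary abelian $p$-group, $\delta$ is nontrivial and $\delta\circ\delta$ is trivial, then $\alpha_\delta$ is an automorphism of order $p$ with $[G,\alpha_\delta,\alpha_\delta]=1$. If $[G,u]\le A$, then conjugation by $u$ corresponds to the derivation $\delta_u(g)=[g,u]$. The principal derivations are the $\delta_u$ with $u\in A$. The restriction of any derivation to $C_G(A)$ is a $G$-equivariant homomorphism.

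Let $X$ be a $p$-group and let $V$ be an $\F_pX$-module. We use the following standard facts; for cohomology see \cite{Br}. The algebra $\F_pX$ is local, and its injective modules are the free ones. The sum $\sigma$ of the elements of $X$ lies in every nonzero one-sided ideal, and $V$ has a nonzero free summand if and only if $V\sigma\ne0$. The module $V$ is free if and only if $H^1(X,V)=0$. If $|X|=p$, this is also equivalent to $H^2(X,V)=0$. Put
\[
h^i(X,V)=\dim H^i(X,V),\qquad \chi(X,V)=h^1(X,V)-h^0(X,V).
\]
The next two lemmas are essentially contained in \cite[Sections 2 and 3]{Ki}. We give short proofs using injective hulls.

\begin{lemma}\label{L:schreier}
If $Y\le X$, then $\chi(Y,V)\le|X:Y|\,\chi(X,V)$. If equality holds, then restriction $H^2(X,V)\to H^2(Y,V)$ is injective.
\end{lemma}

\begin{proof}
Let $I_0$ be the injective hull of $V$, put $L_1=I_0/V$, let $I_1$ be the injective hull of $L_1$, and put $L_2=I_1/L_1$. Then $I_0^X=V^X$ and $I_1^X=L_1^X\cong H^1(X,V)$, so $I_j$ is free of rank $h^j(X,V)$ for $j=0,1$. The exact sequence
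\begin{equation}\label{eq:four}
0\to V^Y\to I_0^Y\to L_1^Y\to H^1(Y,V)\to0
\end{equation}
gives
\[
\chi(Y,V)=\dim L_1^Y-\dim I_0^Y\le\dim I_1^Y-\dim I_0^Y=|X:Y|\,\chi(X,V).
\]
Equality means that $L_1^Y=I_1^Y$. In that case the connecting maps identify $L_2^Y$ with $H^1(Y,L_1)\cong H^2(Y,V)$, and likewise $L_2^X$ with $H^2(X,V)$. Restriction becomes the inclusion $L_2^X\subseteq L_2^Y$.
\end{proof}

\begin{lemma}\label{L:kernel}
Suppose that $V\ne0$ and $h^1(X,V)\le h^0(X,V)=n$. Let $K\unlhd X$ act trivially on $V$. Then $K$ is cyclic. If $K\ne1$, then the following hold.
\begin{itemize}
\item[$(i)$] $h^1(X,V)=n$, and the module $V$ can be generated by $n$ elements.
\item[$(ii)$] Restriction $H^2(X,V)\to H^2(K,V)$ is injective.
\item[$(iii)$] $V$ is free over $\langle t\rangle$ for every $t\in X\setminus K$ of order $p$.
\item[$(iv)$] If restriction $H^1(X,V)\to H^1(K,V)$ is nonzero, then $V$ has a direct summand isomorphic to $\F_p[X/K]$.
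\end{itemize}
\end{lemma}

\begin{proof}
We may assume $K\ne1$. By Lemma \ref{L:schreier},
\[
0\le(d(K)-1)\dim V=\chi(K,V)\le|X:K|\,\chi(X,V)\le0.
\]
So $K$ is cyclic and equality holds throughout. This gives $(ii)$ and $h^1(X,V)=n$.

Now $H^1(K,V)=\Hom(K,V)\cong V$ as an $X/K$-module. By \eqref{eq:four} it is a quotient of $L_1^K=I_1^K\cong\F_p[X/K]^n$, which completes $(i)$. The image of restriction from $H^1(X,V)$ is the image of $I_1^X=I_1^K\sigma$, where $\sigma$ is the sum of the elements of $X/K$. If it is nonzero, then $V\sigma\ne0$, and $(iv)$ follows.

For $(iii)$, put $Y=K\langle t\rangle$. We have $0=\chi(K,V)\le p\chi(Y,V)\le0$, so $H^2(Y,V)\to H^2(K,V)$ is injective. Inflation $H^2(Y/K,V)\to H^2(Y,V)$ is injective because $Y$ splits over $K$, and its image restricts to zero on $K$. Hence $H^2(Y/K,V)=0$.
\end{proof}

\section{The exceptional groups}

For $k\ge1$ and $\epsilon\in\{0,1\}$, consider generators $x,b$ subject to
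\begin{equation}\label{eq:T}
x^{2^{k+2}}=e^2=[e,b]=1,\quad b^2=z^\epsilon,\quad [e,x]=z,
\end{equation}
where $e=[b,x]$ and $z=x^{2^{k+1}}$. These relations give $b^{x^2}=bz$, so $x^4$ is central. The subgroup $\langle e,z\rangle$ is normal with abelian quotient, and the group has order at most $2^{k+4}$. Since $[b,x^{-1}]=ez$, the assignment $x\mapsto x^{-1}$, $b\mapsto b$ preserves the relations.

Let $T_k$ be the group defined by \eqref{eq:T} with $\epsilon=0$. It is obtained from a semidirect product of $\langle b,e,z\rangle\cong C_2^3$ by $\langle x\rangle$ by identifying $z$ with $x^{2^{k+1}}$, so it has order $2^{k+4}$. We have
\[
T_k'=\langle e,z\rangle,\quad \Phi(T_k)=\langle x^2\rangle\times\langle e\rangle,\quad Z(T_k)=\langle x^4\rangle,\quad |T_k:Z(T_k)|=16.
\]

\begin{definition}
A nonabelian $p$-group $G$ is \emph{exceptional of type} I if $\Phi(G)$ is cyclic and central. It is \emph{exceptional of type} II if $p=2$ and $G$ has a subgroup $T\cong T_k$, $k\ge2$, with $G=TC_G(T)$ and $\Phi(G)=\Phi(T)$.
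\end{definition}

In type II, the subgroup $H=C_G(T)$ satisfies $Z(H)=Z(G)$ and $\Phi(H)\le\Phi(G)\cap H=Z(T)$. In both types $Z(G)\cap\Phi(G)$ is cyclic.

\begin{lemma}\label{L:exc1}
If $G$ is exceptional, then every automorphism $\alpha$ of order $p$ acting trivially on $Z(G)$ and on $G/\Phi(G)$ is inner.
\end{lemma}

\begin{proof}
Let $H$ be a $p$-group with a cyclic central subgroup $A\ge\Phi(H)$. The automorphisms of $H$ that are trivial on $Z(H)$ and on $H/A$ correspond to the elements of $\Hom(H/Z(H),A)$. There are at most $|H:Z(H)|$ of them, and they include the inner ones. So they are all inner. This settles type I.

In type II, $\alpha$ normalizes $T\ge\Phi(G)$, and hence also $H=C_G(T)$. It is inner on $H$, by the previous paragraph with $A=Z(T)$. It remains to show that it is inner on $T$. Write $\alpha(x)=xf_1$ and $\alpha(b)=bf_2$ with $f_1,f_2\in\Phi(T)$.

Since $x^4=(xf_1)^4=x^4f_1^4$, we have $f_1\in\langle s\rangle\times\langle e\rangle$, where $s\in Z(T)$ has order $4$. Write $f_2=x^{2i}e^l$. Then $1=(bf_2)^2=(x^4z)^i$. As $k\ge2$, the element $x^4z$ has order $2^k$, so $f_2\in T'$. The $16$ inner automorphisms of $T$ account for all $16$ pairs $(f_1,f_2)\in T'\times T'$.

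Suppose that $f_1\notin T'$, say $f_1=s^{\pm1}e^j$. Then $\alpha(e)=[bf_2,xf_1]=ez^l$, and so
\[
\alpha^2(b)=bz^l,\qquad \alpha^2(x)=xz^{1+jl}.
\]
This is incompatible with $\alpha^2=1$.
\end{proof}

\begin{lemma}\label{L:exc2}
If $G$ is exceptional, then it has a non-inner automorphism $\alpha$ of order $p$ that fixes $Z(G)$ elementwise and satisfies $|[G,\alpha,\alpha]|\le2$.
\end{lemma}

\begin{proof}
Let $G$ be of type I and put $Z=Z(G)$. Then $|G'|=p$ and $|\Phi(G):Z^p|\le p$. If $x,y$ do not commute, then $G$ is the central product of $\langle x,y\rangle Z$ and $C_G(x,y)$ over $Z$. So a change of the generators $x,y$ of $\langle x,y\rangle Z$ over $Z$ that preserves $x^p$, $y^p$ and $[x,y]$ defines an automorphism fixing $C_G(x,y)$ elementwise.

If $p$ is odd, taking $p$-th powers gives a homomorphism $G/Z\to\Phi(G)/Z^p$. It has a nontrivial kernel, so we may choose $y^p=1$. Take $\alpha:x\mapsto xy$, $y\mapsto y$. This automorphism is trivial on $\langle y\rangle G'$ and on the quotient by it.

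If $p=2$, two of $x^2,y^2,(xy)^2$ agree modulo $Z^2$, so we may choose $x^2=y^2$. Let $\alpha$ interchange $x$ and $y$. Then $[G,\alpha]$ is the cyclic group $\langle x^{-1}y\rangle$ of order $4$, and $\alpha$ inverts it. In both cases $\alpha$ has order $p$ and acts nontrivially on $G/\Phi(G)$, so it is not inner.

For type II, we have $(xb)^4=x^4$, $[b,xb]=e$ and $[e,xb]=z$. So $x\mapsto xb$, $b\mapsto b$ defines an automorphism of $T$ fixing $Z(T)$ elementwise. Extend it by the identity on $C_G(T)$. The result is trivial on $\langle b,e,z\rangle$ and on the quotient by it, and it is nontrivial on $G/\Phi(G)$.
\end{proof}

\section{Groups whose admissible automorphisms are inner}

Let $P$ be a nonabelian $p$-group with center $Z$, and let $F$ be a subgroup with $\Phi(P)\le F\le\Phi(P)Z$. We allow $F\ne\Phi(P)$ in order to pass to a factor of a central product later. Put
\[
S=\Omega_1(Z\cap F),\qquad n=\dim S\ge1,\qquad U=\{u\in P\mid [P,u]\le S\}.
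\]

\begin{definition}
An automorphism $\alpha$ of $P$ is \emph{admissible} for $(P,F)$ if it has order $p$, acts trivially on $Z$ and on $P/F$, and satisfies $[P,\alpha,\alpha]=1$. When $|S|=2$, we weaken the last condition to $[P,\alpha,\alpha]\le S$.
\end{definition}

\emph{Throughout this section we assume that every admissible automorphism is inner.}

\begin{lemma}\label{L:U}
The map $u\mapsto\delta_u$ induces an isomorphism from $U/Z$ onto $\Hom(P/FZ,S)$. In particular $C_P(U)=FZ$.
\end{lemma}

\begin{proof}
For $u\in U$, the map $\delta_u:P\to S$ is a homomorphism, and it vanishes on $\Phi(P)Z=FZ$. Conversely, every nontrivial homomorphism $P/FZ\to S$ defines an admissible automorphism, so it is some $\delta_u$. These homomorphisms separate the elements of $P/FZ$.
\end{proof}

\begin{prop}\label{P:main}
If $U\le FZ$, then $p=2$ and $P=TZ$ for a subgroup $T\cong T_k$, $k\ge2$, with $F=\Phi(T)$.
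\end{prop}

The proof occupies the rest of the section, so we now assume $U\le FZ$. Let $E$ be maximal among the elementary abelian normal subgroups of $P$ contained in $F$. Then $E^P=E\cap Z=S$. Put
\begin{gather*}
C=C_P(E),\qquad B=\{u\in C\mid[P,u]\le E\},\\
X=P/EZ,\qquad K=C/EZ,\qquad Q=P/C,\qquad R=\F_pQ.
\end{gather*}

Let $EZ\le L\le B$; such an $L$ is normal in $P$. Every nonzero derivation $P/L\to E$ defines an admissible automorphism. Hence the homomorphism $u\mapsto\delta_u$ induces isomorphisms
\begin{equation}\label{eq:H1}
C_B(L)/Z\cong Z^1(P/L,E),\qquad C_B(L)/EZ\cong H^1(P/L,E).
\end{equation}
Taking $L=EZ$, we see that $B/Z$ is elementary abelian. Also $B/EZ$ is central in $X$.

By Lemma \ref{L:U}, $UE$ is an abelian subgroup of $B$. Fix a maximal abelian subgroup $N$ of $B$ containing it. Then $N\le C_P(U)=FZ$, so $N=(N\cap F)Z$. The maximality of $E$ gives $\Omega_1(N\cap F)=E$. Therefore the $p$-th power map on $N\cap F$ induces an embedding
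\begin{equation}\label{eq:power}
N/EZ\hookrightarrow(Z\cap F)/(Z\cap F)^p.
\end{equation}
In particular $\dim N/EZ\le n$. If $n=1$, then $u^p$ generates $Z\cap F$ for every $u\in(N\cap F)\setminus EZ$.

\begin{lemma}\label{L:cases}
We have $Q\ne1$, and one of the following holds.
\begin{itemize}
\item[$(a)$] $C=B=EZ$, and $E$ is a free $R$-module.
\item[$(b)$] $C=B$ is nonabelian, $|B:N|=|N:EZ|=p$, $n=1$, and $E\cong R$.
\item[$(c)$] $C$ is abelian, $K$ is cyclic, $B=N$, $|B:EZ|=p$, and $n=h^1(X,E)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:H1} and \eqref{eq:power}, $h^1(P/N,E)=\dim N/EZ\le n$. So $C/N$ is cyclic by Lemma \ref{L:kernel}.

Suppose that $B=N$. Then $h^1(X,E)=\dim B/EZ\le n$, so $K$ is cyclic and $C$ is abelian. If $K=1$, then $X=Q$ and $H^1(Q,E)=0$, which gives $(a)$. If $K\ne1$, then Lemma \ref{L:kernel}$(i)$ gives $n=\dim B/EZ\le1$, and $(c)$ holds.

Suppose that $B\ne N$. Then $|B:N|=p$, and Lemma \ref{L:kernel}$(i)$, applied to $C/N\unlhd P/N$, gives $\dim N/EZ=n$. Some $u\in N$ does not centralize $B$, so $\delta_u$ restricts to a nonzero element of $H^1(C/N,E)=\Hom(C/N,E)$. By Lemma \ref{L:kernel}$(iv)$, we can write $E=R\oplus E_0$. The group $K$ is central-by-cyclic, hence abelian, and it contains $B/EZ$. By \eqref{eq:H1} and Shapiro's lemma,
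\[
d(K)\ge\dim B/EZ=h^1(X,E)=d(K)+h^1(X,E_0).
\]
Thus $E_0$ is free over $X$. As $K\ne1$ acts trivially on it, $E_0=0$. Hence $n=1$, and $B/EZ=\Omega_1(K)$ has order $p^2$. Since $B$ is nonabelian, $Z(B)=EZ$. For $u\in B$, the map $\delta_u:C\to E$ is a homomorphism, so $B$ centralizes $\Phi(C)$. It follows that $\Omega_1(K)\cap\Phi(K)=1$. So $K$ is elementary abelian, $C=B$, and $(b)$ holds.

Finally, suppose that $Q=1$, so that $E=S$ and $P=C$. In case $(c)$ this makes $P$ abelian. In the other cases it gives $P=B=U\le\Phi(P)Z$, which again makes $P$ abelian.
\end{proof}

\begin{lemma}\label{L:free}
In cases $(a)$ and $(b)$, the conclusion of Proposition \ref{P:main} holds.
\end{lemma}

\begin{proof}
Suppose first that $|Q|>2$. Identify a free summand of rank one of $E$ with $R$, and let $\pi:E\to R$ be a module projection. Let $J$ be the radical of $R$ and $\sigma$ the sum of the elements of $Q$. Choose $\mu\in J\setminus\F_p\sigma$. Since $\sigma\in R\mu$, we have $\sigma=\nu\mu$ for some $\nu\in J$.

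The map $v\mapsto\mu\pi(v)$ vanishes on $S$, so it is a module homomorphism $EZ/Z\to R$. As $C/Z=B/Z$ is an $R$-module and $R$ is injective, it extends to a module homomorphism $C/Z\to R$. As $H^2(Q,R)=0$, the inflation-restriction sequence extends it further to a derivation $\delta_0:P/Z\to R$.

Define $\delta(g)=\nu\delta_0(gZ)$. This is a derivation $P\to E$ vanishing on $Z$. Its values lie in $J$, and $\delta(v)=\sigma\pi(v)$ for $v\in E$. Hence $\delta\circ\delta=0$ and $\alpha_\delta$ is admissible. It maps $1\in R$ to $1+\sigma$, whereas an inner automorphism maps $1$ to an element of $Q$. Since $|Q|>2$, we have $1+\sigma\notin Q$, a contradiction.

Thus $|Q|=p=2$, and $[E,P]=S$. In case $(a)$ we get $P'=[C,P]\le S$ and $P=U$, which is impossible. So $(b)$ holds. Write $S=\langle z\rangle$.

The group $X$ has order $8$ and has the central four-subgroup $K$, so it is abelian. Since $1\ne N/EZ\le\Phi(X)$, we have $X\cong C_4\times C_2$ and $N=FZ$. Choose $x\in P\setminus B$ and $b\in B\setminus N$. Then $x^2\in N\setminus EZ$ and $P=\langle x,b\rangle Z$. The element $e=[b,x]$ lies in $E$, and $[e,x]=[b,x^2]$ is nontrivial because $B$ is nonabelian. Thus $[e,x]=z$ and $E=\langle e,z\rangle$. By \eqref{eq:power}, $Z\cap F=\langle x^4\rangle$, of order $2^k$ say. Hence $F=E\langle x^2\rangle$ and $b^2\in\langle x^4\rangle$.

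If $k\ge2$, then $(bx^{2j})^2=b^2(x^4z)^j$ and $x^4z$ generates $\langle x^4\rangle$. So we may choose $b$ with $b^2=1$. If $k=1$, then $b^2\in\langle z\rangle$. In either case $T=\langle x,b\rangle$ satisfies \eqref{eq:T}. Since $|T|=|P:Z||T\cap Z|\ge16\cdot2^k$, these are defining relations, and $T\cap Z=\langle x^4\rangle$. For $k\ge2$ this is the required conclusion.

If $k=1$, the automorphism $x\mapsto x^{-1}$, $b\mapsto b$ of $T$ fixes $T\cap Z$. So it extends to an involution $\alpha$ of $P$ fixing $Z$ elementwise. We have $[P,\alpha]\le F$ and $[F,\alpha]\le S$, so $\alpha$ is admissible. It is not inner, because $x^2\notin E=P'$. This contradiction completes the proof.
\end{proof}

It remains to exclude case $(c)$, which we assume from now on. Lemma \ref{L:kernel} applies to $K\unlhd X$ and $V=E$. By part $(i)$, $E$ is a cyclic module, so $M=[E,P]$ is its unique maximal submodule and has index $p$. Since $Q\ne1$, we have $S\le M$. Fix a surjective homomorphism $\varphi:E\to S$ with kernel $M$.

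The derivations $\delta_u$, $u\in B$, vanish on the abelian group $C$. So $H^1(Q,E)\ne0$ by \eqref{eq:H1}, and $E$ is not free over $Q$. A faithful module with a one-dimensional fixed space is free if $|Q|=2$, and $|E|=4$ would force $|Q|=2$. Hence
\begin{equation}\label{eq:small}
|Q|>2\quad\text{and}\quad|E|>4.
\end{equation}

We shall use the following consequence of Lemma \ref{L:kernel}$(iii)$. If $t\in P\setminus C$ and $t^p\in EZ$, then $E$ is free over the group of order $p$ induced by $t$. Consequently
\begin{equation}\label{eq:t}
E^{\langle t\rangle}=E(t-1)^{p-1}\le M,\qquad t^p\in MZ,\qquad E(t-1)\not\le S.
\end{equation}
The second assertion holds because $t$ centralizes $t^p$. The third holds because $\dim E(t-1)=\frac{p-1}{p}\dim E>1$, by \eqref{eq:small}.

\begin{lemma}\label{L:lift}
There is a derivation $\delta:P\to E$ with $\delta(Z)=0$ and $\delta|_E=\varphi$.
\end{lemma}

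\begin{proof}
Regard $\varphi$ as a module homomorphism $EZ/Z\to E$. Let $\varepsilon\in H^2(X,EZ/Z)$ be the class of the extension $P/Z$. By the inflation-restriction sequence, we must show that $\varphi_*(\varepsilon)=0$. Let $c\in C$ map to a generator of $K$. Then $c^{|K|/p}\in B$, so $c^{|K|}\in Z$, and $C/Z$ splits over $EZ/Z$. Thus $\varphi_*(\varepsilon)$ restricts to zero on $K$. Now apply Lemma \ref{L:kernel}$(ii)$.
\end{proof}

Fix such a $\delta$, and note that $\delta(MZ)=0$.

\begin{lemma}\label{L:plane}
We have $p=2$, and $X$ is dihedral, semidihedral or generalized quaternion of order at least $8$.
\end{lemma}

\begin{proof}
If $P=EZ\langle x\rangle$, then $x^{|Q|}$ is central and $C=EZ$, contrary to $K\ne1$. So $X$ is not cyclic. If the lemma is false, then $X$ has a normal subgroup $W\cong C_p^2$ by \cite[Theorem 5.4.10]{Go}. We may assume that $W\ge B/EZ$: otherwise replace $W$ by the product of $B/EZ$ and a subgroup of order $p$ of $W\cap Z(X)$. Let $t\in P$ map to an element of $W\setminus K$. Then $[P,t]\le B$, and \eqref{eq:t} applies to $t$.

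Let $\eta:P\to E$ be any derivation with $\eta(t^p)=0$. Then $\eta(t)(t-1)^{p-1}=0$, so $\eta(t)\in E(t-1)$ by freeness. Subtracting a principal derivation changes neither $\eta|_C$ nor $\eta$ modulo $M$, and allows us to assume $\eta(t)=0$. Applying $\eta$ to $xt=tx[x,t]$ then gives
\begin{equation}\label{eq:comm}
\eta(x)(t-1)=\eta([x,t])\in\eta(B)\qquad(x\in P).
\end{equation}

First take $\eta=\delta_u$ with $u\in B$. It vanishes on $C$, so \eqref{eq:comm} and \eqref{eq:t} show that its values lie in $M$. Thus $[P,B]\le M$. Since $\delta|_B$ is an equivariant homomorphism vanishing on $M$, it follows that $\delta(B)\le S$.

Now take $\eta=\delta$. As $t$ is central modulo $C$, the set $\{v\in E\mid v(t-1)\in S\}$ is a submodule. It is proper by \eqref{eq:t}, so it lies in $M$. Hence \eqref{eq:comm} gives $\delta(P)\le M$, and $\alpha_\delta$ is admissible.

So $\alpha_\delta$ is conjugation by some $y\in P$. This element centralizes $M\ge[P,y]$, and therefore $y^p\in Z$. Also $E(y-1)=\varphi(E)=S$, so $y\notin C$. This contradicts \eqref{eq:t}, applied to $y$.
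\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
We derive a contradiction in the situation of Lemma \ref{L:plane}. Write $S=\langle z\rangle$. Let $\rho\in P$ map to a generator of a cyclic maximal subgroup of $X$, of order $2^{j+1}$, and put
\[
H=\langle\rho\rangle EZ,\qquad g=\rho^{2^j}.
\]
Since $|X:K|\ge4$, we have $C\le H$. Moreover $B=\langle g\rangle EZ$ and $g\in F$, and $P/B$ is dihedral of order $2^{j+1}$. By \eqref{eq:power}, $g^2$ generates $Z\cap F$.

\medskip\noindent\emph{Step 1: the action of $\rho$.}
The derivation $\delta_g$ vanishes on the normal subgroup $H$, so its values lie in $E^H$. For $y\notin H$ we have $\delta_g(y)(1+y)=\delta_g(y^2)=0$, so $\delta_g(y)\in S$. As $g\notin Z$, this gives $g^y=gz$.

If $E^H\ne S$, then some $v\in E^H$ satisfies $v(y-1)=z$. Then $gv$ is central, contrary to $g\notin EZ$. So $E^H=S$, and $\rho$ acts on $E$ as a single Jordan block, of size $m=\dim E\ge3$. Thus $M=E(\rho-1)$. The order of $\rho C$ is at least $m$ and at most $2^j$. In particular $j\ge2$, and $Q$ is dihedral of order at least $8$.

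\medskip\noindent\emph{Step 2: $g^2=z$.}
Let $y\notin H$. The element $b=\rho\rho^y$ lies in $B\cap F$, so $b^2\in Z\cap F=\langle g^2\rangle$. Modulo $E$, both $b$ and $g$ are central, and so
\[
g\equiv g^y\equiv(\rho^{-1}b)^{2^j}\equiv g^{-1}b^{2^j}\pmod E.
\]
As $j\ge2$, it follows that $g^2\in\langle g^4\rangle E$, and hence $g^2\in E$. Since $g^2$ generates $Z\cap F$, we get $g^2=z$. Thus $\langle g\rangle$ is a normal subgroup of order $4$, inverted by every element outside $H$.

\medskip\noindent\emph{Step 3: $\delta(g)=0$.}
Let $\lambda:P\to E/M\cong\F_2$ be the homomorphism induced by $\delta$. Suppose that $\delta(g)=\delta(\rho)(\rho-1)^{2^j-1}$ is nonzero. Then $m=2^j$ is the order of $\rho C$, and we have $\lambda(\rho)=1$ and $\delta(g)=z$. Choose $y\notin H$ with $\lambda(y)=1$, and put $v=\delta(y)\notin M$. We have $y^2\in B$ and $v(1+y)=\delta(y^2)$.

If $y^2\in EZ$, then \eqref{eq:t} gives $\delta(y^2)=0$ and $v\in E^{\langle y\rangle}\le M$, which is false. So $y^2\in geZ$ for some $e\in E$. Since $y$ centralizes $y^2$, we obtain
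\[
e(1+y)=z,\qquad v(1+y)=z+\varphi(e).
\]
Hence $y$ fixes a vector $v_0\notin M$: take $v_0=v$ if $e\notin M$, and $v_0=v+e$ if $e\in M$. The vectors $v_0\rho^i$, $0\le i<m$, form a basis of $E$ that is permuted by $y$, and their sum is $z$. The coefficient of $v_0$ in $e(1+y)$ is zero, which contradicts $e(1+y)=z$.

\medskip\noindent\emph{Step 4: a non-inner involution.}
The group $P/B$ is generated by two involutions $y_1,y_2$ outside $H/B$, with the single further relation $(y_1y_2)^{2^j}=1$. By Step 3, $\lambda$ factors through $P/B$. In the semidirect product $(P/B)\ltimes\langle g\rangle$, the elements $y_ig^{\lambda(y_i)}$ are involutions, where we read $\lambda(y_i)$ as $0$ or $1$. Their product lies in the abelian group $(H/B)\times\langle g\rangle$, of exponent $2^j$. So they generate a complement to $\langle g\rangle$. This complement corresponds to a derivation $\gamma:P\to\langle g\rangle$ that vanishes on $B$ and induces $\lambda$ modulo $\langle z\rangle$.

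Put $A=E\langle g\rangle\le F$, and consider the derivation $\Delta:P\to A$ given in multiplicative notation by $\Delta(x)=\delta(x)\gamma(x)$. It vanishes on $Z$, and $\Delta(A)=S$. By Steps 2 and 3,
\[
\Delta(x)^2=\gamma(x)^2=z^{\lambda(x)},\qquad \Delta(\Delta(x))=\varphi(\delta(x))=z^{\lambda(x)}.
\]
Therefore $\alpha_\Delta^2(x)=x\Delta(x)^2\Delta(\Delta(x))=x$, and $\alpha_\Delta$ is admissible.

So $\alpha_\Delta$ is conjugation by some $t$ with $t^2\in Z$. This element acts on $E$ as $1+\varphi$, which is nontrivial and commutes with $Q$. Thus $tC$ is the central involution of $Q$, and $t\in H\setminus C$. But the only involution of the cyclic group $H/EZ$ lies in $K$, so $t^2\notin EZ$. This contradiction excludes case $(c)$, and the proposition follows from Lemmas \ref{L:cases} and \ref{L:free}.
\end{proof}

\section{Existence of a non-inner automorphism of order $p$ fixing the center}

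\begin{theorem}\label{th:class}
A finite nonabelian $p$-group $G$ has a non-inner automorphism of order $p$ acting trivially on both $Z(G)$ and $G/\Phi(G)$ if and only if $G$ is not exceptional. In that case the automorphism can be chosen admissible for $(G,\Phi(G))$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:exc1}, it suffices to assume that every admissible automorphism for $(G,\Phi(G))$ is inner and to show that $G$ is exceptional. Put $F=\Phi(G)$ and $Z=Z(G)$, and define $S$ and $U$ for $(G,F)$ as in Section 4. By Lemma \ref{L:U}, $U/Z$ is elementary abelian and $U\cap FZ\le Z(U)$. Let $D/Z$ be a complement to $(U\cap FZ)/Z$ in $U/Z$.

Since $D/Z$ embeds in $G/FZ$, every homomorphism $D/Z\to S$ extends to $G/FZ$. By Lemma \ref{L:U} it is the restriction of some $\delta_u$ with $u\in U$, and we may take $u\in D$. Thus the commutator map $D/Z\to\Hom(D/Z,S)$ is surjective. Comparing orders, we see that it is bijective, and that $|S|=p$ if $D\ne Z$.

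Put $P=C_G(D)$. By the previous paragraph, every element of $G$ acts on $D$ as an element of $D$ does. Hence $G=PD$ and $P\cap D=Z=Z(P)$. Moreover $F\le P$ and $F=\Phi(P)\Phi(D)\le\Phi(P)Z$. If $P$ is abelian, then $F\le P=Z$ and $D=G\ne Z$. So $|S|=p$, and $G$ is exceptional of type I.

Suppose that $P$ is nonabelian. An admissible automorphism for $(P,F)$ extends by the identity on $D$ to an admissible automorphism for $(G,F)$. So it is induced by an element of $G=PD$, and hence by an element of $P$. Furthermore,
\[
\{u\in P\mid[P,u]\le S\}=U\cap P=U\cap FZ.
\]
Thus Proposition \ref{P:main} applies to $(P,F)$. It gives $p=2$, $P=TZ$ and $F=\Phi(T)$, where $T\cong T_k$ and $k\ge2$. As $D\le C_G(T)$, the group $G$ is exceptional of type II.
\end{proof}

\begin{theorem}\label{th:center}
Every finite nonabelian $p$-group $G$ has a non-inner automorphism $\alpha$ of order $p$ that fixes $Z(G)$ elementwise and satisfies $|[G,\alpha,\alpha]|\le2$. If $p$ is odd or $Z(G)$ is not cyclic, then $\alpha$ can be chosen with $[G,\alpha,\alpha]=1$.
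\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{th:class} and Lemma \ref{L:exc2}, and it implies the second for odd $p$. Suppose that $Z(G)$ is not cyclic. If $Z(G)\cap\Phi(G)$ is not cyclic, then $G$ is not exceptional, and admissible automorphisms satisfy $[G,\alpha,\alpha]=1$. Otherwise there is a central element $w\notin\Phi(G)$ of order $p$. Take $\alpha=\alpha_f$ for a nontrivial homomorphism $f:G\to\langle w\rangle$ vanishing on $Z(G)$. It is not inner because $w\notin G'$.
\end{proof}

\begin{corollary}\label{cr:muller}
A finite nonabelian $p$-group $G$ has a non-inner automorphism of order $p$ acting trivially on $G/\Phi(G)$, except precisely when $p=2$ and $G$ is extra-special, or $p$ is odd and $Z(G)=\Phi(G)$ is cyclic.
\end{corollary}

\begin{proof}
Put $Z=Z(G)$. We first prove existence outside the stated exceptions. If $Z\not\le\Phi(G)$, choose a homomorphism $f:G\to\Omega_1(Z\cap\Phi(G))$ that is nontrivial on $Z$, and take $\alpha_f$. So, by Theorem \ref{th:class}, we may assume that $G$ is exceptional and $Z\le\Phi(G)$. Then $Z$ is cyclic, and only the case $p=2$, $|Z|\ge4$ remains.

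Let $H$ be a $2$-group with $\Phi(H)\le Z(H)$, and choose representatives of a basis of $H/Z(H)$. Inverting these representatives and all elements of $Z(H)$ preserves their squares and commutators as relations over $Z(H)$. So it defines an automorphism $\iota$ with $\iota^2=1$ that is trivial on $H/\Phi(H)$. In type I, take $\iota$ for $H=G$. In type II we have $Z=Z(T)$; take $\iota$ on $H=C_G(T)$, together with $x\mapsto x^{-1}$, $b\mapsto b$ on $T$. The resulting involution inverts $Z$, so it is not inner.

Conversely, let $G$ be one of the stated exceptions, and let $\alpha$ have order $p$ and be trivial on $G/\Phi(G)$. By Lemma \ref{L:exc1}, it suffices to show that $\alpha$ fixes $Z$ elementwise. This is clear if $|Z|=2$. If $p$ is odd, then $\alpha=\alpha_f$ with $f\in\Hom(G,Z)$. As $Z=\Phi(G)$, the map $f|_Z$ is the $s$-th power map for some $s$ divisible by $p$. Then $\alpha^p(g)=gf(g)^q$, where $q=\sum_{i=0}^{p-1}(1+s)^i\equiv p\pmod{p^2}$. Hence $f(G)^p=1$, and $f$ vanishes on $\Phi(G)=Z$.
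\end{proof}

\section{Finite $p$-groups of small coclass}

In the next lemma, a Golod--Shafarevich type count replaces the term-by-term estimates of the upper central series used in \cite{Kom}.

\begin{lemma}\label{L:GS}
Let $G$ be a nonabelian $p$-group of coclass $r$, and let $L\unlhd G$ satisfy $C_G(L)\le L\le\Phi(G)$. Suppose that every automorphism of order $p$ fixing $L$ elementwise is inner. Put $Q=G/L$, $V=\Omega_1(Z(L))$ and $n=d(Z(G))$, and let $W$ be the module dual to $V$. Let $J$ be the radical of $R=\F_pQ$, and put $a_j=\dim J^j/J^{j+1}$.
\begin{itemize}
\item[$(i)$] $W$ has a minimal presentation with $n$ generators and at most $n$ relations, and $\dim W/WJ^i\ge na_{i-1}$ for $i\ge1$.
\item[$(ii)$] If $W\cong R/fR$ with $f\in J^2$, then $\dim W/WJ^i\ge a_{i-1}+a_{i-2}$ for $i\ge2$.
\item[$(iii)$] If $W'$ is a quotient of $W$ with $W'J^i=0$, then $r\ge\dim W'-i+1$.
\end{itemize}
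\end{lemma}

\begin{proof}
Put $Z=Z(G)$. We have $Z\le Z(L)$, so $h^0(Q,V)=n$. As in \eqref{eq:H1}, $H^1(Q,V)\cong B/VZ$, where $B=\{u\in Z(L)\mid[G,u]\le V\}$. The $p$-th power map embeds $B/VZ$ in $Z/Z^p$, so $h^1(Q,V)\le n$.

Dualizing the first two terms of a minimal injective resolution of $V$, we see that $W$ is the cokernel of a map $R^n\to R^n$ with entries in $J$. The induced map to $(R/J^i)^n$ factors through $(R/J^{i-1})^n$. If the entries lie in $J^2$, it factors through $(R/J^{i-2})^n$. This proves $(i)$ and $(ii)$.

In $(iii)$, the dual of $W'$ is a normal subgroup $A\le V\cap Z_i(G)$ of $G$. Since $G/A$ is not cyclic, its class is at most $\log_p|G:A|-1$. The class of $G$ exceeds this by at most $i$.
\end{proof}

\begin{theorem}\label{th:coclass}
Let $p\ge5$ and let $G$ be a finite nonabelian $p$-group of coclass at most $(p-2)^2$. Then $G$ has a non-inner automorphism of order $p$ fixing $G^p\gamma_3(G)$ elementwise.
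\end{theorem}

\begin{proof}
Put $N=G^p\gamma_3(G)$ and $\Phi=\Phi(G)$. Suppose that every automorphism of order $p$ fixing $N$ elementwise is inner. We show that the coclass $r$ of $G$ exceeds $(p-2)^2$. By the theorem of Deaconescu and Silberberg \cite{DS}, a nonabelian $p$-group with $C_G(Z(\Phi))\ne\Phi$ has a non-inner automorphism of order $p$ fixing $\Phi$ elementwise. Hence $C_G(\Phi)\le\Phi$, and Lemma \ref{L:GS} applies to $L=\Phi$.

\medskip\noindent\emph{Case 1: $d=d(G)\ge3$.}
Take $L=\Phi$, so that $R\cong\F_p[t_1,\dots,t_d]/(t_1^p,\dots,t_d^p)$. Then $a_{p-1}\ge\binom{p+1}2$ and $a_{p-2}\ge\binom p2$. If $n\ge2$, or if $W\cong R/fR$ with $f\in J^2$, then $\dim W/WJ^p\ge p^2$, and so $r\ge p^2-p+1$. Otherwise $W\cong R/fR$ with $f\in J\setminus J^2$, and we may take $t_d=f$. Then $W$ has the quotient $\F_p[t_1,t_2]/(t_1^p,t_2^p)$, which has dimension $p^2$ and is annihilated by $J^{2p-1}$. Thus $r\ge(p-1)^2+1$.

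\medskip\noindent\emph{Case 2: $d(G)=2$.}
We first show that $G/N$ is extra-special of order $p^3$ and that $C_G(N)\le N$. This is contained in \cite[Theorem 1]{AG17}. We include a proof, using a derivation from \cite{AGGRW}.

Lemma \ref{L:GS} with $L=\Phi$ gives $\dim W\ge na_{p-1}=np$, while $\dim W/WJ^2\le3n$. So $V=\Omega_1(Z(\Phi))$ has rank at least $5$, and $[V,G,G]\ne1$. Every subgroup of a powerful $2$-generator $p$-group is generated by two elements \cite{LM}, so $G$ is not powerful. Hence $N\ne\Phi$, and $G/N$ is the free $2$-generator group of exponent $p$ and class $2$. It has order $p^3$ and center $\Phi/N$.

Choose a noncentral $v\in[V,G]\cap Z_2(G)$. Then $A=\langle v\rangle[G,v]$ is a normal subgroup of $G$ contained in $V\cap N$. Choose generators $x,y$ of $G$ with $[x,v]\ne1$. The group $(G/N)\ltimes A$ has class $2$ and exponent $p$. So there is a derivation $\delta:G/N\to A$ with $\delta(x)=1$ and $\delta(y)=v$, and it satisfies $\delta([x,y])=[x,v]\ne1$. By assumption, $\alpha_\delta$ is conjugation by some $h\in C_G(N)$. As $[G,h]\le N$, we have $h\in\Phi$, and $h\notin Z(\Phi)$. If $C_G(N)\not\le N$, then $\Phi=N\langle u\rangle$ with $u\in C_\Phi(N)$. This gives $h\in C_\Phi(N)=Z(N)\langle u\rangle\le Z(\Phi)$, a contradiction.

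We may therefore apply Lemma \ref{L:GS} with $L=N$, and we use its notation for this choice from now on. Let $x,y$ be any generators of $Q$, let $w$ generate $Z(Q)$, and put $\omega=w-1$. By Jennings' theorem \cite{Je}, the monomials
\[
(x-1)^i(y-1)^j\omega^l,\qquad0\le i,j,l\le p-1,
\]
of weight $i+j+2l\ge s$ form a basis of $J^s$. Counting the pairs $(i,j)$ according to the parity of $i+j$ gives
\[
a_{2p-2}=\tfrac12(p^2+1),\qquad a_{2p-3}=\tfrac12(p^2-1).
\]
If $n\ge2$, or if $W\cong R/fR$ with $f\in J^2$, then $\dim W/WJ^{2p-1}\ge p^2$, and so $r\ge(p-1)^2+1$.

It remains to treat $W\cong R/fR$ with $f\in J\setminus J^2$. Put $\bar R=R/\omega^{p-1}R$, which has dimension $p^2(p-1)$, and put $W'=\bar R/f\bar R$. Since $\omega$ is central and $R/\omega R$ is commutative, every Lie monomial of length $p$ in $R$ lies in $\omega^{p-1}R$. By Jacobson's formula, $(u_1+u_2)^p-u_1^p-u_2^p$ is a linear combination of such monomials. So the $p$-th power map is additive on $\bar R$. As $Q$ has exponent $p$ and $f\in J$, it follows that $f^p=0$ in $\bar R$. Hence $\dim W'\ge p(p-1)$.

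Choose $x$ with $f\equiv x-1\pmod{J^2}$. A basis monomial of weight $s\ge3p-4$ has $i>0$ or $l=p-1$, so it lies in $fR+\omega^{p-1}R+J^{s+1}$. Thus $W'J^{3p-4}=0$, and Lemma \ref{L:GS}$(iii)$ yields
\[
r\ge p(p-1)-(3p-4)+1=(p-2)^2+1.\qedhere
\]
\end{proof}

We end with examples that limit possible extensions of Theorem \ref{th:coclass}. Groups in which every automorphism of order $p$ fixing $\Phi(G)$ elementwise is inner are not new in themselves: Liebeck \cite{Li} gave one for $p=2$, and see \cite{A11,Gh} for related work. Our purpose is to control the coclass and the fixed subgroup.

\begin{lemma}\label{L:criterion}
Let $G$ be a $p$-group and let $L\unlhd G$ satisfy $C_G(L)=L$. Suppose that $V=\Omega_1(L)$ is the permutation module of $G/L$ on the cosets of a subgroup of order $p$, and that $[G,g]\le V$ for some $g\in L\setminus VZ(G)$. Then every automorphism of order $p$ fixing $L$ elementwise is inner.
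\end{lemma}

\begin{proof}
Such an automorphism is trivial on $G/C_G(L)=G/L$. So it equals $\alpha_\delta$ for a derivation $\delta:G/L\to L$, whose values lie in $V$ because the order is $p$. By Shapiro's lemma $h^1(G/L,V)=1$, and $\delta_g$ is not principal in $Z^1(G/L,V)$. Hence $\delta=\delta_u$ for some $u\in V\langle g\rangle$.
\end{proof}

\begin{theorem}\label{th:examples}
Let $p$ be an odd prime.
\begin{itemize}
\item[$(i)$] For every $r\ge2$, there is a nonabelian $p$-group $G$ of coclass $r$ in which every automorphism of order $p$ fixing $\Phi(G)$ elementwise is inner.
\item[$(ii)$] For every $k\ge3$, there is a nonabelian $p$-group $G$ in which every automorphism of order $p$ fixing $G^p\gamma_k(G)$ elementwise is inner. For $k=3$, it can be chosen of coclass less than $2p^2$.
\end{itemize}
\end{theorem}

\begin{proof}
$(i)$ Let $x$, of order $p^{r+1}$, act on $A=\F_p[t]/(t^{p+1})$ as multiplication by $1+t$. Form $G$ from the semidirect product by identifying $x^{p^r}$ with $t^p$. Then $G$ has order $p^{p+r+1}$ and class $p+1$, so its coclass is $r$.

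The element $g=x^p$ acts on $A$ as $1+t^p$. Thus $L=\Phi(G)=(tA)\langle g\rangle$ is abelian, and $V=\Omega_1(L)=tA$ is the permutation module on the cosets of $AL/L$. We have $C_G(V)=AL$ and $[G,g]=t^pA\le V$. As $g$ does not centralize $A$, it follows that $C_G(L)=L$ and $g\notin VZ(G)$. Now apply Lemma \ref{L:criterion}.

$(ii)$ Let $Q$ be the free group on $x,y$ in the variety of groups of exponent $p$ and class at most $k-1$, and put $Y=\langle y\rangle$. Let $y$ act on $\langle a\rangle\cong\mathbb Z/p^2$ as multiplication by $1+p$, and let $D$ be the induced $Q$-module. Put
\[
G=\langle x,ya\rangle\le Q\ltimes D,\qquad L=G\cap D.
\]
Since $G$ has two generators and $G/L\cong Q$, we have $L=G^p\gamma_k(G)$. The submodule $L$ contains $(ya)^p=pa$, so it contains $V=pD=\Omega_1(D)$. Both $V$ and $D/V$ are permutation modules on the cosets of $Y$.

Let $\bar g$ be the sum of the permutation basis of $D/V$. By Shapiro's lemma, $H^1(Q,D/V)$ is spanned by the class of $q\mapsto\theta(q)\bar g$, where $\theta\in\Hom(Q,\F_p)$ and $\theta(y)\ne0$. As $p$ divides $|Q:Y|$, all values of all derivations $Q\to D/V$ have coordinate sum zero. So no derivation maps $y$ to $a+V$. Thus $G/V$ is not a complement to $D/V$, that is, $L\ne V$.

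Therefore $L/V$ contains $\bar g$, which spans the fixed space of $D/V$. Let $g\in L$ be a preimage. Then $[G,g]\le V$. For every element of $g+V$, the component in the summand $\langle a\rangle$ generates that summand, so the element is moved by every nontrivial element of $Y$. Hence $g\notin VZ(G)$. Since $C_Q(V)\le Y$, we also get $C_G(L)=L$, and Lemma \ref{L:criterion} applies.

For $k=3$ we have $|Q|=p^3$ and $|D|=p^{2p^2}$. The group $Q\ltimes D$ maps onto $C_p^3$, so $L\ne D$ and $|G|\le p^{2p^2+2}$. The element $x$ has a Jordan block of size $p\ge3$ on $V$, so $G$ has class at least $3$. Its coclass is therefore at most $2p^2-1$.
\end{proof}

\end{document}
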